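\documentclass{ws-ijmpa}
\usepackage{amsmath}
\begin{document}

\title{Optimal bounds on the nucleon sea for any confining potential in the statistical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The statistical model of confined quarks is studied for an arbitrary potential, with all its levels included. We first show that the ratio of the antiquark to the valence distribution of each flavor lies, at every $x$, between two constants fixed by the quark and antiquark numbers. The optimal constants are found in closed form, and similar bounds are derived for exactly conserved quark numbers. Leading-order evolution then carries the bounds to all higher scales. They give $\bar d\ge\frac18(1-3S_G)(3+S_G)\,d_v$, where $S_G$ is the Gottfried sum, and they enclose $\bar d-\bar u$ between two combinations of valence distributions. For a potential common to both flavors we obtain the optimal upper bound on $\bar d/\bar u$ as a function of $S_G$; it is always below $5/2$. The accompanying bound $F_2^n/F_2^p>13/22$ disagrees with the data, which excludes every such potential in this model. Narrower bounds are derived for the linear potential. With flavor-dependent levels, two constants and published valence distributions, the final SeaQuest values of $\bar d-\bar u$ are described within two standard deviations, although the integrated asymmetry comes out somewhat low.
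\end{abstract}

\ccode{PACS numbers: 12.39.Ki, 12.40.Ee, 14.20.Dh}

\section{Introduction}

A basic task of hadron physics is to explain how quarks, antiquarks and gluons share the momentum of the nucleon. Perturbative QCD gives the scale dependence of the parton distribution functions (PDFs), but not their initial form. In particular, it does not account for the observed excess of $\bar d$ over $\bar u$ in the proton. Statistical ideas have been applied to this problem in two ways.

\emph{Statistical parametrizations.} Functions of Fermi--Dirac shape are postulated in the Bjorken variable $x$, and their parameters are fitted to data.\cite{BSB,B26}

\emph{Confined quark models.} The levels of a quark in a confining potential are filled thermally, and the PDFs are calculated from the wave functions.\cite{TFT,TMFT,MDY}

The second way is closer to a dynamical explanation, but its results have been numerical. They depend on the potential, on the levels that are kept and on the rule that converts a wave function into a function of $x$. It has therefore been unclear which conclusions belong to the statistical hypothesis itself. Here we remove all three choices. The key fact is that one orbital has six spin and color states, while the proton has only two valence $u$ quarks and one valence $d$ quark. No orbital can be close to full, and this ties the shape of the sea to that of the valence quarks.

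Earlier work is reviewed in Sect.~2, and the model is defined in Sect.~3. In Sect.~4 we derive the optimal bounds on the ratio of sea to valence quarks, Eqs.~(\ref{main}) and (\ref{floor}). They are extended to higher scales in Sect.~5. Sect.~6 treats a potential common to both flavors and gives the optimal bound (\ref{Rplus}) on $\bar d/\bar u$. The linear potential is considered in Sect.~7 and the data in Sect.~8. Sect.~9 contains the conclusions, and numerical details are collected in the Appendix.

\section{The nucleon sea and statistical models}

Field and Feynman suggested that the exclusion principle favors $d\bar d$ over $u\bar u$ pairs.\cite{FF} The asymmetry was established by the NMC measurement of the Gottfried sum,\cite{NMC} and its $x$ dependence was measured by E866.\cite{E866} The E866 ratio $\bar d/\bar u$ appeared to fall for $x>0.2$. In the final SeaQuest analysis it instead rises, from $1.38$ at $x=0.146$ to about $1.9$ at $x=0.395$.\cite{SQ}

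The early statistical models describe the nucleon as a free gas in a finite volume.\cite{CT,MU,Bh,ZSM} Dey, Tomio and Dey found that such a gas can give the Gottfried sum but not the structure function itself.\cite{DTD} Bourrely, Soffer and Buccella introduced a more flexible parametrization, which predicted the rise of $\bar d/\bar u$.\cite{BSB} Its 2026 update fits 2206 points with $\chi^2=1.45$ per point.\cite{B26} There the antiquarks have their own normalizations and powers of $x$, so they are not derived from a quark spectrum. The rise is also obtained from the pion cloud.\cite{AEM}

Trevisan, Frederico and Tomio replaced the free gas by the Dirac levels of a linear potential.\cite{TFT} In later work with Mirez, the measured shapes were reproduced after a mass shift and quark substructure had been added.\cite{TMFT} Mirjalili, Dehghani and Yazdanpanah avoided these additions by keeping one effective level per flavor, with different masses and energies for $u$ and $d$.\cite{MDY} They reported agreement with E866, and proposed the bag and the quadratic potential for further study. Their paper is the starting point of the present one. We know of no earlier bounds on the sea of this model that hold for all potentials.

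\section{Basic relations of the model}

For each flavor, the potential provides a finite or infinite list of orbitals with energies $0<\varepsilon_0\le\varepsilon_1\le\cdots$. Each orbital has six states, and a degenerate level is counted as several orbitals. Orbital $i$ has a momentum-fraction density $f_i(x)\ge0$, normalized to one on $0<x<1$. Nothing else is assumed about $f_i$. Thus the null-plane method and the ``k method'' of Ref.~\refcite{MDY} are both covered once their densities are normalized. The energies and densities may differ for $u$ and $d$.

As in Refs.~\refcite{TMFT} and \refcite{MDY}, antiquarks are given the same orbitals as quarks, and the polarization of the Dirac sea is omitted. The first assumption follows from charge conjugation for a scalar potential. With a vector part, it belongs to the definition of the model.

Put $t_i=e^{-\varepsilon_i/T}<1$ and $z=e^{\mu/T}$, and assume $\sum_it_i<\infty$. The occupation numbers of quarks and antiquarks are
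\begin{equation}\label{occ}
n_i=\frac{zt_i}{1+zt_i},\qquad \bar n_i=\frac{t_i}{z+t_i}.
\end{equation}
With $v_i=n_i-\bar n_i$, the distributions at the model scale $Q_0^2$ are
\begin{equation}\label{pdf}
q=6\sum_in_if_i,\qquad \bar q=6\sum_i\bar n_if_i,\qquad q_v=q-\bar q=6\sum_iv_if_i .
\end{equation}
The valence and antiquark numbers are
\begin{equation}\label{numbers}
N=6\sum_iv_i,\qquad \bar N=6\sum_i\bar n_i ,
\end{equation}
where $N=2$ for $u$ and $N=1$ for $d$. We write $\bar U$ and $\bar D$ for the two values of $\bar N$. From Eq.~(\ref{occ}),
\begin{equation}\label{hyp}
v_i=\frac{\sinh(\mu/T)}{\cosh(\mu/T)+\cosh(\varepsilon_i/T)},\qquad
n_i+\bar n_i=1-\frac{\sinh(\varepsilon_i/T)}{\cosh(\mu/T)+\cosh(\varepsilon_i/T)} .
\end{equation}
Since $N>0$, we have $z>1$, $v_i>0$, $\bar n_i<1/2$ and $n_i+\bar n_i<1$.

With charge symmetry, the Gottfried sum is
\begin{equation}
S_G=\int_0^1\frac{F_2^p-F_2^n}{x}\,dx=\frac13-\frac23\,\delta,\qquad \delta=\bar D-\bar U .
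\end{equation}
E866 gives $\delta=0.118\pm0.012$,\cite{E866} and the NMC value $S_G=0.235\pm0.026$ corresponds to $\delta=0.147\pm0.039$.\cite{NMC}

\section{Confining potential and the ratio of sea to valence quarks}

We consider one flavor. Eq.~(\ref{occ}) gives $n_i(1-\bar n_i)=z^2\bar n_i(1-n_i)$, which can be written as
\begin{equation}\label{key}
\bar n_i(1-n_i)=\kappa\,v_i,\qquad \kappa=\frac1{z^2-1}>0 .
\end{equation}
By Eq.~(\ref{pdf}), $\bar q(x)/q_v(x)$ is then an average of the numbers $\kappa/(1-n_i)$, with the nonnegative weights $v_if_i(x)$. The largest occupation is $n_0$, so
\begin{equation}\label{average}
\kappa\le\frac{\bar q(x)}{q_v(x)}\le c\equiv\frac{\kappa}{1-n_0}.
\end{equation}
Summing Eq.~(\ref{key}) over all states gives
\begin{equation}\label{sum}
\bar N=\kappa N+6\sum_in_i\bar n_i .
\end{equation}
The last term lies between $0$ and $n_0\bar N$. Hence $(1-n_0)\bar N\le\kappa N\le\bar N$, and
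\begin{equation}\label{window}
(1-n_0)\frac{\bar N}{N}\le\frac{\bar q(x)}{q_v(x)}\le\frac{1}{1-n_0}\,\frac{\bar N}{N}.
\end{equation}
The discreteness of the spectrum enters at this point. The ground orbital cannot hold more than the total number of quarks, so
\begin{equation}\label{nu}
n_0\le\nu\equiv\frac{N+\bar N}{6}.
\end{equation}
This gives a lower bound that is independent of the potential. The continuum approximation has no such restriction.

The upper bound can be sharpened. From $\bar n_0=cv_0$ we have $\bar n_0=cn_0/(1+c)$. Keeping only $i=0$ in Eq.~(\ref{sum}) and minimizing over $n_0$, we find
\begin{equation}\label{quad}
\bar N\ge c\left[N(1-n_0)+\frac{6n_0^2}{1+c}\right]\ge Nc\left[1-\frac{N(1+c)}{24}\right].
\end{equation}
The minimum occurs at $n_0=N(1+c)/12$. Eq.~(\ref{quad}) states that $(Nc)^2-(24-N)Nc+24\bar N\ge0$. Let $\bar N\le1$, which covers the range of interest. Then $\nu\le1/2$ and $Nc\le\bar N/(1-\nu)\le2$. The larger root of the quadratic is at least $11$, so $Nc$ cannot exceed the smaller root. We have proved that, for every potential and temperature and at every $x$,
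\begin{equation}\label{main}
c^-\,q_v(x)\le\bar q(x)\le c^+\,q_v(x),
\end{equation}
where
\begin{equation}\label{cpm}
c^-=\frac{\bar N}{N}\left(1-\frac{N+\bar N}{6}\right),\qquad
c^+=\frac{24-N-\sqrt{(24-N)^2-96\bar N}}{2N}.
\end{equation}
The lower bound does not need $\bar N\le1$. For a small sea, $\bar q/q_v$ lies between $5/6$ and $24/23$ of its mean $\bar N/N$ for $d$, and between $2/3$ and $12/11$ of it for $u$.

For $\bar N\le1$, neither constant can be improved within the class of Sect.~3. To approach $c^-$, take one orbital with $n_0=\nu$ and $\bar n_0=\bar N/6$. These values determine $z>1$ and $t_0<1$, and Eq.~(\ref{sum}) gives $\kappa=c^-$. Add a second orbital whose density is supported where $f_0$ vanishes, and let its energy tend to infinity. The particle numbers tend to $N$ and $\bar N$, while $\bar q/q_v\to c^-$ on that support.

To approach $c^+$, set $c=c^+$, $n_0=N(1+c)/12$ and $\bar n_0=Nc/12$. Then $n_0+\bar n_0<1$, so $t_0<1$, and the ground orbital carries half of the valence number. Put the other half in $L$ orbitals of equal energy. As $L\to\infty$, their contribution to the last term of Eq.~(\ref{sum}) vanishes, and both inequalities in Eq.~(\ref{quad}) become equalities. Wherever only $f_0$ is nonzero, $\bar q/q_v=c^+$. No better continuous functions of $\bar N$ are therefore possible.

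The lower bound for $d$ can be expressed through a measured number. For $\delta\ge0$ we have $\bar D\ge\delta$, and $c_d^-=\bar D(5-\bar D)/6$ increases up to $\bar D=5/2$. If $\bar D>5/2$, we use instead $1-n_0>(1-v_0)/2\ge5/12$. Eq.~(\ref{window}) then gives $\bar d/d_v>25/24$, which is the maximum of $\delta(5-\delta)/6$. In both cases
\begin{equation}\label{floor}
\bar d(x)\ge\frac{\delta(5-\delta)}{6}\,d_v(x)=\frac{(1-3S_G)(3+S_G)}{8}\,d_v(x).
\end{equation}
The first example above, with $\bar U\to0$, shows that this coefficient is optimal for $0<\delta\le1$. For the E866 value of $\delta$ it equals $0.096\pm0.010$.

One may doubt the use of chemical potentials for so few particles. We therefore repeat the argument with the net quark number fixed exactly. Start with finitely many orbitals, and define the partition functions $Z_k=Z_{-k}$ at net number $k$ by
\begin{equation}
\prod_i\left[(1+wt_i)(1+t_i/w)\right]^6=\sum_kZ_kw^k .
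\end{equation}
Let $Y_k$ be the coefficients when one factor $1+wt_i$ is removed. The occupation of the corresponding quark state satisfies
\begin{equation}
n_i^{(k)}=\frac{t_iY_{k-1}}{Z_k},\qquad 1-n_i^{(k)}=\frac{Y_k}{Z_k}.
\end{equation}
All zeros of $\sum_kY_kw^k$ are real and negative, so Newton's inequalities\cite{HLP} give $Y_k^2\ge Y_{k-1}Y_{k+1}$. Hence $n_i^{(k)}$ is nondecreasing in $k$. We also recover the standard recursion $Z_kn_i^{(k)}=t_iZ_{k-1}(1-n_i^{(k-1)})$; see, for example, Ref.~\refcite{Sch}.

In the proton, $n_i=n_i^{(N)}$ and, by charge conjugation, $\bar n_i=n_i^{(-N)}$. Using the recursion at $k=\pm N$ gives
\begin{equation}
\frac{\bar n_i}{n_i}=\theta\,\frac{1-n_i^{(-N-1)}}{1-n_i^{(N-1)}},\qquad \theta=\frac{Z_{N+1}}{Z_{N-1}}.
\end{equation}
Since $n_i^{(-N-1)}\le n_i^{(N-1)}\le n_i\le\nu$, every ratio $\bar n_i/n_i$ lies in $[\theta,\theta/(1-\nu)]$. So do their averages $\bar q(x)/q(x)$ and
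\begin{equation}\label{gamma}
\gamma=\frac{\bar N}{N+\bar N}.
\end{equation}
It follows that $(1-\nu)\gamma\le\bar q/q\le\gamma/(1-\nu)$. For $\bar N\le1$ this is equivalent to
\begin{equation}\label{canon}
\frac{(1-\nu)\bar N}{N+\nu\bar N}\le\frac{\bar q(x)}{q_v(x)}\le\frac{\bar N}{N-6\nu^2}.
\end{equation}
The limit of infinitely many orbitals preserves these bounds because $\sum_it_i$ converges. We do not claim that they are optimal. For $d$, the lower bound increases with $\bar D$ in this range and equals $0.094$ at $\bar D=0.118$. Exact conservation of the quark numbers thus hardly changes Eq.~(\ref{floor}).

\section{Scale dependence of the bounds}

In Ref.~\refcite{MDY}, scale dependence was introduced for the free gas by fitting its parameters to polynomials in $Q$. Here we keep the parameters at $Q_0^2$ and use the leading-order evolution equations,\cite{AP}
\begin{equation}
\partial_\tau q_v=P_{qq}\otimes q_v,\qquad
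\partial_\tau\bar q=P_{qq}\otimes\bar q+P_{qg}\otimes g ,
\end{equation}
where $d\tau=(\alpha_s/2\pi)\,d\ln Q^2$ and $\tau=0$ at $Q_0^2$. The kernel $P_{qg}$ is positive, and $P_{qq}(y)=\frac43[(1+y^2)/(1-y)]_+$.

If emissions with $y$ near $1$ are cut off, $P_{qq}$ becomes a positive kernel $P$ minus $a\,\delta(1-y)$, where $a=\int_0^1P\,dy$. Its evolution operator $e^{-a\tau}\sum_k\tau^kP^{\otimes k}/k!$ is a convolution with a probability distribution. The Mellin moments converge when the cutoff is removed, so the full operator $E_\tau$ has the same property. The solution is
\begin{equation}
q_v(\tau)=E_\tau\otimes q_v(0),\qquad \bar q(\tau)=E_\tau\otimes\bar q(0)+\sigma,
\end{equation}
with
\begin{equation}
\sigma=\int_0^\tau d\tau'\,E_{\tau-\tau'}\otimes P_{qg}\otimes g(\tau').
\end{equation}
Leading-order upward evolution preserves the positivity of the PDFs.\cite{BST} For any nonnegative input gluon, the radiated sea $\sigma$ is therefore nonnegative. It is the same for $u$ and $d$, so $\delta$ is independent of the scale.

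Applying $E_\tau$ to Eq.~(\ref{main}) gives $c_q^-q_v\le\bar q-\sigma\le c_q^+q_v$, with the constants evaluated at $Q_0^2$. Thus \emph{Eq.~(\ref{floor}) holds at every $x$ and every $Q^2\ge Q_0^2$}. In the flavor difference $\sigma$ cancels, and
\begin{equation}\label{diff}
c_d^-\,d_v-c_u^+\,u_v\ \le\ \bar d-\bar u\ \le\ c_d^+\,d_v-c_u^-\,u_v .
\end{equation}
The wave functions, the temperature, the gluon and the value of $Q_0^2$ have all dropped out. The constants in Eq.~(\ref{window}) or Eq.~(\ref{canon}) can be used in the same way.

With one level per flavor, $\bar q/q_v=\bar N/N$ at $Q_0^2$, whatever weight is given to the level. At all higher scales we then have the identities
\begin{equation}\label{one}
\bar d-\bar u=\bar D\,d_v-\tfrac12\bar U\,u_v,\qquad
\frac{\bar d}{\bar u}=\frac{\bar D\,d_v+\sigma}{\frac12\bar U\,u_v+\sigma}.
\end{equation}
The effective approach of Ref.~\refcite{MDY} is the case $\sigma=0$. Its ratio $\bar d/\bar u$ is a constant times $d/u$ and must fall when $d/u$ falls, contrary to the SeaQuest trend. After evolution the ratio can rise, because $\sigma$ is concentrated at small $x$.

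An input sea of valence-like shape was assumed by Gl\"uck, Reya and Vogt.\cite{GRV} In the present model this shape is a consequence, and Eq.~(\ref{main}) fixes how far the sea can depart from it.

\section{A common potential for up and down quarks}

Now let both flavors have the same $\varepsilon_i$, $f_i$ and $T$. This includes the flavor-independent linear, quadratic and bag potentials. Both expressions in Eq.~(\ref{hyp}) increase with $\mu>0$. Therefore $z_u>z_d$, $S_G>0$ and $0<\delta<1/2$. Put
\begin{equation}
R=\frac{z_u}{z_d}=e^{(\mu_u-\mu_d)/T},\qquad \rho=R-1>0 .
\end{equation}
Eq.~(\ref{occ}) gives
\begin{equation}\label{levels}
n_i^u-n_i^d=\rho\,n_i^d(1-n_i^u),\qquad
\bar n_i^d-\bar n_i^u=\rho\,\bar n_i^u(1-\bar n_i^d).
\end{equation}
Summing over the states, with $A=6\sum_in_i^un_i^d$ and $B=6\sum_i\bar n_i^u\bar n_i^d$, we obtain
\begin{equation}\label{two}
1-\delta=\rho\,(1+\delta+\bar U-A),\qquad \delta=\rho\,(\bar U-B).
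\end{equation}
The difference of these equations is
\begin{equation}\label{master}
1-2\delta=\rho\,(1+\delta-A+B).
\end{equation}
Since $A>B$,
\begin{equation}\label{Rminus}
R>R_-=\frac{2-\delta}{1+\delta}=\frac{1+S_G}{1-S_G}.
\end{equation}
This is the familiar mass-action value of a classical gas. It is approached when the quarks are spread over many orbitals, so that $A,B\to0$.

An upper bound requires the sixfold degeneracy. For nonnegative sequences, the sum of the products is at most the product of the sums. Hence $B\le\bar U\bar D/6$ and
\begin{equation}
A-B=6\sum_i\left(v_i^uv_i^d+v_i^u\bar n_i^d+v_i^d\bar n_i^u\right)\le\frac{2+2\delta+3\bar U}{6}.
\end{equation}
Inserting these estimates in Eqs.~(\ref{two}) and (\ref{master}) gives
\begin{equation}\label{pair}
\bar U(6-\delta-\bar U)\le\frac{6\delta}{\rho},\qquad
4+4\delta-3\bar U\le\frac{6(1-2\delta)}{\rho}.
\end{equation}
Both are equalities for a single orbital. In that case $\bar U=s$ solves
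\begin{equation}\label{seq}
(1-2\delta)s^2-2(3-5\delta+\delta^2)s+4\delta(1+\delta)=0 .
\end{equation}
The left side is positive at $s=0$ and equals $-8(1-2\delta)$ at $s=2$, so exactly one root lies in $(0,2)$. Let $s$ be this root, and let $\rho_+$ be the corresponding value of $\rho$.

Suppose that some spectrum with the same $\delta$ had $\rho>\rho_+$. Since $\bar n_i^d<1/2$, we have $B<\bar U/2$, and Eq.~(\ref{two}) gives
\begin{equation}
\bar U<\frac{2\delta}{\rho}<\frac{2\delta}{\rho_+}=\frac{s(6-\delta-s)}{3}<\frac{2(4-\delta)}{3}<\frac{6-\delta}{2}.
\end{equation}
Both $\bar U$ and $s$ then lie in the interval where $\bar U(6-\delta-\bar U)$ increases. The first inequality in Eq.~(\ref{pair}) forces $\bar U<s$. The second then forces $\rho<\rho_+$, a contradiction. Thus $\rho\le\rho_+$.

To evaluate $\rho_+$, put $p=\delta(1-\delta)$ and $W=\sqrt{9-34p+p^2}$. Eq.~(\ref{seq}) gives $(1-2\delta)s=3-5\delta+\delta^2-W$, so $\rho_+=6(1-4p)/(3W-5+11p)$. Using $9W^2-(5-11p)^2=28(1-4p)(2+p)$, we arrive at
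\begin{equation}\label{Rplus}
R\le R_+=\frac{43-19p+9\sqrt{9-34p+p^2}}{14\,(2+p)}<\frac52 .
\end{equation}
The function $R_+$ decreases from $5/2$ at $\delta=0$ to $10/7$ at $\delta=1/2$.

The bound is attained. Choose one orbital with $6n^u=2+s$, $6n^d=1+s+\delta$, $6\bar n^u=s$ and $6\bar n^d=s+\delta$. Then Eq.~(\ref{levels}) holds with $\rho=\rho_+$. It implies that $t^2=n\bar n/[(1-n)(1-\bar n)]$ is the same for both flavors, and $t<1$ because $s<2$.

By Eq.~(\ref{levels}), the ratios $n_i^u/n_i^d$ and $\bar n_i^d/\bar n_i^u$ lie between $1$ and $R$. Evolution applies the same positive operator to each distribution and adds the same $\sigma\ge0$. At all $x$ and $Q^2\ge Q_0^2$, therefore,
\begin{equation}\label{ratios}
1\le\frac{\bar d}{\bar u}\le R_+,\qquad 1\le\frac ud\le R_+ .
\end{equation}
Both upper limits are optimal. They are approached by adding to the last example a very high orbital whose density is supported where $f_0$ vanishes.

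At $Q_0^2$ there is also a stronger lower bound. Define $\phi_i^q=(1+z_qt_i)/(z_q+t_i)$, which lies between $1/z_q$ and $1$. Then
\begin{equation}
\frac{\bar n_i^q}{n_i^q}=\frac{\phi_i^q}{z_q},\qquad
\frac{\bar n_i^d-\bar n_i^u}{n_i^u-n_i^d}=\phi_i^u\phi_i^d ,
\end{equation}
which gives $B/A<1/(z_uz_d)<\delta/(1-\delta)$. Eliminating $\rho$ from Eq.~(\ref{two}), we find
\begin{equation}\label{Umax}
(1-2\delta)\bar U=\delta(1+\delta)+(1-\delta)B-\delta A<\delta(1+\delta).
\end{equation}
In addition, $\bar d/\bar u\ge1+\rho(1-\bar D/6)$ by Eq.~(\ref{levels}). For $\delta=0.118$ we have $R_-=1.683$, $R_+=2.107$, $\bar U<0.1727$ and $\bar D<0.2907$. Every common potential then gives
\begin{equation}\label{common}
1.65<\frac{\bar d(x)}{\bar u(x)}<2.11\qquad\text{at }Q_0^2 .
\end{equation}

Eq.~(\ref{ratios}) also implies $u+\bar u\le R_+(d+\bar d)$. Heavier flavors add equal positive amounts to $F_2^p$ and $F_2^n$, so at leading order
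\begin{equation}\label{F2}
\frac{F_2^n}{F_2^p}\ge\frac{4+R_+}{1+4R_+}>\frac{13}{22}.
\end{equation}
For $\delta=0.118$ the middle expression is $0.648$.

\section{The linear potential with all its levels}

The general bounds allow the ground orbital to hold almost all the quarks. For the linear potential, the excited levels prevent this. Consider the Dirac equation with $V=(1+\beta)\lambda r/2$ and mass $m\ge0$. Its upper component obeys\cite{FHZ}
\begin{equation}
\left[-\nabla^2+(\varepsilon+m)\lambda r\right]\varphi=(\varepsilon^2-m^2)\varphi .
\end{equation}
Rescaling $r$ gives the positive-energy levels
\begin{equation}
(\varepsilon_i-m)^3(\varepsilon_i+m)=\lambda^2e_i^3 .
\end{equation}
Here $e_i$ runs over the eigenvalues of $-\nabla^2+r$ with all angular momenta, and each eigenfunction supplies one orbital. The lowest eigenvalue is $e_0=2.33811$, where $-e_0$ is the first zero of the Airy function. Since $3\varepsilon/(\varepsilon-m)+\varepsilon/(\varepsilon+m)\ge4$, we have $d\ln\varepsilon/d\ln e\le3/4$. Thus $\varepsilon_i/\varepsilon_0\le(e_i/e_0)^{3/4}$ for all $m$ and $\lambda$.

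We bound the excited levels by the envelope method.\cite{Hall} Order the eigenvalues and group them into oscillator shells $K=0,1,\dots$ with $(K+1)(K+2)/2$ members. For any $b>0$ we have $r\le r^2/(2b)+b/2$. By the min--max principle, an eigenvalue in shell $K$ is at most $\sqrt{2/b}\,(K+\frac32)+b/2$. Minimizing over $b$ gives
\begin{equation}\label{shell}
\left(\frac{\varepsilon_i}{\varepsilon_0}\right)^2\le\frac{3\sqrt3}{2e_0^{3/2}}\left(K+\tfrac32\right)<0.727\left(K+\tfrac32\right).
\end{equation}
Now $t_i=t_0^{\varepsilon_i/\varepsilon_0}$. Keeping the ground orbital and the next seven shells, with exponents rounded upward, we obtain $\sum_it_i/t_0\ge\Omega(t_0)$, where
\begin{equation}\label{Omega}
\Omega(t)=1+3t^{0.35}+6t^{0.60}+10t^{0.81}+15t+21t^{1.18}+28t^{1.34}+36t^{1.49}.
\end{equation}

Eq.~(\ref{occ}) gives $n_i\ge n_0t_i/t_0$ and $t_0^2\ge n_0\bar n_0$. By Eq.~(\ref{key}), $\bar n_i/n_i$ is largest for $i=0$, so $\bar n_0\ge\gamma n_0$, with $\gamma$ as in Eq.~(\ref{gamma}). Combining these facts,
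\begin{equation}\label{linear}
6n_0\,\Omega\!\left(n_0\sqrt\gamma\right)\le N+\bar N .
\end{equation}
The left side increases with $n_0$. This is a bound on the ground occupation that contains no $T$, $\lambda$ or $m$.

For a common linear potential with $\delta=0.118$, Eq.~(\ref{linear}) gives $n_0^u<0.1$ (see the Appendix). Then $A<0.1(1+\bar D)<0.1291$, and Eq.~(\ref{master}) gives $R<1.78$. Eq.~(\ref{common}) improves to
\begin{equation}\label{flat}
1.65<\frac{\bar d(x)}{\bar u(x)}<1.78\qquad\text{at }Q_0^2 .
\end{equation}
The ratio is nearly constant, whatever rule is used for $f_i$. This explains why the unmodified linear model did not give the measured shape in Ref.~\refcite{TMFT}.

If the masses or strengths depend on the flavor, Eq.~(\ref{linear}) applies to each flavor separately. For the values $\bar U=0.03$ and $\bar D=0.12$ used below, it gives $n_0^u<0.12$ and $n_0^d<0.06$. Taking the lower bounds from Eq.~(\ref{window}) and the upper bounds from Eq.~(\ref{main}), we get
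\begin{equation}\label{band}
0.1128\,d_v-0.0164\,u_v\le\bar d-\bar u\le0.126\,d_v-0.0132\,u_v
\end{equation}
at all $x$ and $Q^2\ge Q_0^2$.

\section{Comparison with the experimental data}

The MARATHON experiment finds that $F_2^n/F_2^p$ falls to between $0.4$ and $0.5$ at large $x$.\cite{MAR} This is well below Eq.~(\ref{F2}) for every value of $\delta$. Within the model and at leading order, no common potential can describe the proton. In particular, replacing the linear potential by a bag or an oscillator cannot help. Some flavor dependence of the orbitals, such as that introduced in Refs.~\refcite{TMFT} and \refcite{MDY}, is necessary.

For flavor-dependent orbitals, Table~\ref{tab1} compares our relations with the final SeaQuest results.\cite{SQ} The valence distributions are taken from the leading-order parametrization of Ref.~\refcite{GRV} at $Q^2=25.5$~GeV$^2$. It has a closed form and predates both E866 and SeaQuest. The sum $\bar d+\bar u$ is reconstructed from the published difference and ratio, and so reflects the CT18 input used by the collaboration. We do not calculate $\sigma$; it is inferred from this sum and is nonnegative in all six bins, reaching about zero in the last.

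\begin{table}[h]
\tbl{Final SeaQuest results, with statistical and systematic errors added in quadrature, and the model for $\bar U=0.03$, $\bar D=0.12$. The last column uses the central values of the data.}
{\begin{tabular}{@{}ccccccc@{}}\toprule
 & \multicolumn{3}{c}{$\bar d-\bar u$} & \multicolumn{2}{c}{$\bar d/\bar u$} & \\
$x$ & Data & Eq.~(\ref{one}) & Eq.~(\ref{band}) & Data & Eq.~(\ref{one}) & $\bar d/d_v$\\ \colrule
0.146 & 0.176(32) & 0.145 & 0.128--0.162 & 1.38(8) & 1.31 & 0.38\\
0.181 & 0.111(16) & 0.110 & 0.096--0.123 & 1.43(8) & 1.43 & 0.28\\
0.222 & 0.092(17) & 0.080 & 0.069--0.090 & 1.67(10) & 1.56 & 0.23\\
0.263 & 0.043(13) & 0.058 & 0.049--0.066 & 1.65(14) & 1.98 & 0.15\\
0.324 & 0.024(6) & 0.035 & 0.029--0.040 & 1.69(21) & 2.19 & 0.12\\
0.395 & 0.015(7) & 0.018 & 0.015--0.022 & 1.93(29) & 2.25 & 0.11\\ \botrule
\end{tabular}\label{tab1}}
\end{table}

The last column tests Eq.~(\ref{floor}), which has no adjustable parameter. The ratio $\bar d/d_v$ falls by more than a factor of three and ends just above the bound $0.096\pm0.010$. The model therefore predicts that this fall must stop near the end of the SeaQuest range. A measured value clearly below the bound, at any $x$, would exclude all confining potentials in this model at once.

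The constants $\bar U=0.03$ and $\bar D=0.12$ were chosen by inspection of the data. With them, Eq.~(\ref{one}) gives all six differences within two standard deviations. It also gives a rising ratio, with deviations of at most $2.4$ standard deviations. For the same constants, Eq.~(\ref{diff}) shows that every potential gives $\bar d>\bar u$ wherever $d_v/u_v>0.17$, which includes the whole measured range.

The agreement is not complete. These constants give $\delta=0.09$, which is $2.3$ standard deviations below E866 and $1.5$ below NMC. We have also ignored correlations between bins and the uncertainties of the external PDFs, and the data were extracted at next-to-leading order. The table illustrates the bounds; it is not offered as a better fit than the global analysis of Ref.~\refcite{B26}.

\section{Conclusions}

We have replaced the calculation of the statistical sea for one potential and one effective level by bounds valid for all potentials and all levels. The sea of each flavor follows its valence distribution within the optimal limits of Eq.~(\ref{main}). Similar limits hold when the quark numbers are conserved exactly. After leading-order evolution they give the lower bound (\ref{floor}) on $\bar d/d_v$ and the two-sided bound (\ref{diff}) on $\bar d-\bar u$.

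For a common potential, the Gottfried sum fixes the optimal upper limit (\ref{Rplus}) on both $\bar d/\bar u$ and $u/d$. The second limit conflicts with the measured $F_2^n/F_2^p$. This settles negatively, for flavor-independent interactions, the question whether another potential could make the unmodified model work. Flavor-dependent orbitals remain possible and can accommodate the rising SeaQuest ratio, but they predict that $\bar d/d_v$ stays above about $0.09$ at larger $x$.

These results concern independent quarks with spin-independent levels, and their scale dependence is established at leading order. It would be useful to extend them to next-to-leading order and to include the Dirac sea, whose Pauli blocking provides another source of asymmetry.\cite{ST}

\appendix
\section{}

All numerical values follow by direct arithmetic from the displayed formulas and the published data.

For the common potential with $\delta=0.118$, Eqs.~(\ref{two}), (\ref{Rplus}) and (\ref{Umax}) give $0.1065<\delta/\rho_+<\bar U<0.1727$. Table~\ref{tab2} lists, for each case of Sect.~7, a trial occupation $n_*$ and a number $t_*\le n_*\sqrt\gamma$. In each row $6n_*\Omega(t_*)$ exceeds $N+\bar N$. By Eq.~(\ref{linear}), $n_0<n_*$.

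\begin{table}[h]
\tbl{Bounds on the ground occupation for the linear potential.}
{\begin{tabular}{@{}lcccccc@{}}\toprule
Case & $\sqrt\gamma$ & $n_*$ & $t_*$ & $\Omega(t_*)$ & $6n_*\Omega(t_*)$ & $N+\bar N$\\ \colrule
$u$, common potential & $>0.224$ & 0.10 & 0.0220 & 3.70 & 2.22 & $<2.18$\\
$u$, $\bar U=0.03$ & 0.1216 & 0.12 & 0.0145 & 3.00 & 2.16 & 2.03\\
$d$, $\bar D=0.12$ & 0.3273 & 0.06 & 0.0195 & 3.47 & 1.25 & 1.12\\ \botrule
\end{tabular}\label{tab2}}
\end{table}

For the last two rows, Eq.~(\ref{cpm}) gives $c_u^-=0.00993$, $c_u^+=0.01639$, $c_d^-=0.0976$ and $c_d^+=0.1259$.

At $Q^2=25.5$~GeV$^2$, the leading-order valence distributions of Ref.~\refcite{GRV} are
\begin{align}
xu_v&=3.558\,x^{0.555}\left(1-0.807x^{0.222}+2.550x-0.214x^{3/2}\right)(1-x)^{3.926},\\
xd_v&=0.572\,x^{0.376}\left(1+1.668x^{0.576}+1.942x+0.363x^{3/2}\right)(1-x)^{4.697}.
\end{align}
Their values are given in Table~\ref{tab3}. That table also lists $S=\bar d+\bar u$, obtained by multiplying the published difference by $(\bar d/\bar u+1)/(\bar d/\bar u-1)$. The model ratio in Table~\ref{tab1} is $(S+\Delta)/(S-\Delta)$, with $\Delta=0.12\,d_v-0.015\,u_v$.

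\begin{table}[h]
\tbl{Inputs used in Table~\ref{tab1}.}
{\begin{tabular}{@{}ccccccc@{}}\toprule
$x$ & 0.146 & 0.181 & 0.222 & 0.263 & 0.324 & 0.395\\ \colrule
$u_v$ & 3.76 & 3.10 & 2.50 & 2.03 & 1.46 & 0.970\\
$d_v$ & 1.68 & 1.30 & 0.977 & 0.733 & 0.472 & 0.273\\
$S$ & 1.095 & 0.626 & 0.366 & 0.175 & 0.0932 & 0.0474\\ \botrule
\end{tabular}\label{tab3}}
\end{table}

\end{document}
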